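# The SYZ mirror of every Hirzebruch surface

Claude

*Autonomous unpublished manuscript*

**Abstract.** For $k\ge3$, the counts of holomorphic discs on product tori in the Hirzebruch surface $\mathbb F_k$ depend on how the complex structure is perturbed. Jing computed them for a generic deformation of $\mathbb F_3$ and for particular deformations of $\mathbb F_4$. We treat every $k$. For a circle-equivariant deformation we give a closed formula for the superpotential. For a generic perturbation we show that the mirror is a conic bundle that does not depend on the perturbation, and we determine it by one explicit identity. For generic complex deformations of $\mathbb F_4$ and $\mathbb F_5$ we solve this identity in closed form.

## 1. Introduction

### Previous results

The disc superpotential is known for Fano toric manifolds [CO] and for semi-Fano toric surfaces [CL]. For $k\ge3$ the surface $\mathbb F_k$ contains a sphere of negative Chern number, and the counts depend on a perturbation. Auroux [A2] treated one deformation of $\mathbb F_3$.

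The best results I know are those of Jing [J]. He determined the mirror for a generic deformation of $\mathbb F_3$. For a special deformation of $\mathbb F_4$ he found an infinite Laurent series. He also suggested that the central wall of a certain scattering diagram is really two coinciding walls, with this series between them. Other potentials for Hirzebruch surfaces have been obtained tropically [CPS, BGL]. As explained in [J], these do not include his series.

### Setting

Let $X=\mathbb F_k$, $k\ge3$, with its complex structure $J_0$ and a toric Kähler form $\omega$. Put
$$p=\lfloor k/2\rfloor,\qquad q=k-p.$$
The toric divisors are the fibres $F_0,F_\infty$ of the ruling $z:X\to\mathbb P^1$ and the sections $S_\pm$ of self-intersection $\pm k$. Write $\sigma=[S_-]$ and $\phi=[F_0]$. The complement $X\setminus S_+$ is the total space of $\mathcal O(-k)$, with charts $(z,w)$ and $(1/z,z^kw)$. The product tori are
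$$L=L_{r,\rho}=\{|z|=r,\ |w|=\rho\}.$$

A class $\beta\in H_2(X,L)$ is determined by its intersection numbers $(a,b,c,d)$ with $F_0,F_\infty,S_-,S_+$. Its Maslov index is $\mu=2(a+b+c+d)$, and its monomial is
$$T^\beta=x^a\tilde x^{\,b}(Q/y)^cy^d.$$
Here $x,y$ are the mirror coordinates. The Novikov parameters are $Q=T^\phi$ and $R=x\tilde xy^k=T^{\sigma+k\phi}$.

A **perturbation** is a smooth section $\nu$ of $z^*(\Lambda^{0,1}\mathbb P^1\otimes\mathcal O(-k))$ over $X\setminus S_+$ that is independent of $w$ outside a compact set. For $t>0$, let $J^\nu_t$ be the almost complex structure with $(1,0)$-forms
$$dz,\qquad dw-t\,\nu(z,w/t).$$
It extends smoothly to $X$, is integrable near $S_+$, and makes $z$ and $S_+$ holomorphic. The scaling $m_t(z,w)=(z,tw)$ carries $J^\nu:=J^\nu_1$ to $J_t^\nu$. As $t\to0$ we have $J_t^\nu\to J_0$ uniformly, so $J_t^\nu$ is $\omega$-tame for small $t$.

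Call $\nu$ **integrable** if it is independent of $w$ everywhere. Then $J_t^\nu$ is a deformation of complex structure in the direction $[\nu]\in H^1(\mathcal O(-k))=H^1(X,TX)$, and every direction occurs.

A tame $J$ is **$N$-positive** if all nonconstant spheres of area at most $N$ have $c_1\ge1$, and all nonconstant discs on $L$ of area at most $N$ have $\mu\ge2$. In that case the signed number $n_\beta$ of index-two discs through a generic point of $L$ is defined for $\omega(\beta)\le N$, and it is constant along $N$-positive paths. We use the standard spin structure.

The torus $L$ is **admissible** for $\nu$ if, for each $N$, the structure $J_t^\nu$ is $N$-positive for all small $t$. Its **superpotential** is $W=\sum n_\beta T^\beta$, each coefficient being computed for small $t$.

### Results

Let $\chi(|z|)\in[0,1]$ be smooth, equal to $0$ near $z=0$ and to $1$ near $z=\infty$. Put $\nu_{\rm eq}=z^{-p}\,\bar\partial\chi$.

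**Theorem A.** *For every $k\ge3$, every product torus is admissible for the integrable perturbation $\nu_{\rm eq}$. Its superpotential is*
$$W^{\rm eq}=y-\sum_{e\ge1}\frac{y^{-e}}{e}\,[h^{e+1}]\exp\Big(-e\sum_{n\ge1}\frac{\Pi_nh^n}{n}\Big),\tag{1}$$
*where $[h^j]$ extracts a coefficient and*
$$\Pi_n=\sum_{\substack{a,b\ge0,\ l\in\mathbb Z\\(p+1)a+(q+1)b+2l=n}}\frac{n!\;(xy^p)^a(\tilde xy^q)^bQ^l}{a!\,b!\,(pa+l)!\,(qb+l)!}.$$

Throughout, $s!=\Gamma(s+1)$, so $1/s!=0$ for negative integers $s$. For $k=3$ and $k=4$, formula (1) gives the superpotential of [A2] and that of [J, Theorem 1.2].

Call $\nu$ **regular** if the following two conditions hold.

1. Every nonconstant $J^\nu$-holomorphic sphere $v$ not contained in $S_+$ has $c_1(v)\ge1$. At each point of its domain it meets $S_+$ with multiplicity at most $c_1(v)$.
2. The set $\Sigma\subset\mathbb P^1$ of values of $z$ at which some such sphere attains multiplicity $c_1(v)$ is countable.

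A sphere attaining this multiplicity is **special**. It is **located** at the corresponding point of $\Sigma$, and its **special monomial** is $T^{[v]}y^{-c_1(v)}$.

Generic perturbations are regular for every $k$. For $k\le5$, generic integrable perturbations are regular (Proposition 3).

**Theorem B.** *For every $k\ge3$ there are unique series*
$$A=y+\sum_C a_CT^Cy^{1-c_1(C)},\qquad G=1+\sum_C g_CT^Cy^{-c_1(C)},$$
*summed over $C\in\mathbb N\sigma+\mathbb N\phi$ with $c_1(C)\ge1$, such that, modulo $\epsilon^2$,*
$$\sum_{m\ge0}\frac{R^m\big\langle e^{A-y}(y^{-k}G)^{m+\epsilon}\big\rangle}{(m+\epsilon)!^2}=\sum_{m\ge0,\ l\in\mathbb Z}\frac{R^mQ^l}{(m+\epsilon)!^2\,(p(m+\epsilon)+l)!\,(q(m+\epsilon)+l)!}.\tag{2}$$
*Here $\langle\cdot\rangle$ is linear over the Novikov parameters and $\langle y^{-s}\rangle=1/s!$.*

*Let $\nu$ be regular, and consider radii outside the countable set $\{|z|:z\in\Sigma\}$.*

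*(i) The torus $L_{r,\rho}$ is admissible. Its superpotential is*
$$W_r=A+xB_r+\tilde x\,G/B_r$$
*for a series $B_r$ in $y$ and the Novikov parameters.*

*(ii) Put $B_0=1$ and $B_\infty=G$. For $0\le r<r'\le\infty$, the ratio $B_{r'}/B_r$ is a power series with constant term $1$ in the special monomials located in $r\le|z|\le r'$.*

*(iii) Wall-crossing from $r$ to $r'$ is given by $y'=y$ and $x'B_{r'}=xB_r$.*

Thus $u=xB_r$, $v=\tilde xG/B_r$ and $y$ are global functions. They identify the charts of the mirror with domains in one Landau–Ginzburg model, independent of $\nu$:
$$uv=R\,y^{-k}G(y),\qquad W=A(y)+u+v.$$
Identity (2) is a triangular recursion for $a_C$ and $g_C$. The case $k=3$ recovers the formulas of [J, Theorem 1.1].

**Theorem C.** *(a) Let $k=4$ and $\tau=T^{\sigma+2\phi}/y^2$. Then*
$$A=y(1+\tau)+\frac Qy\,\frac{1+\tau}{(1-\tau)^2},\qquad G=(1-\tau)^{-4}.$$
*Let $\nu=(\xi_1z^{-1}+\xi_2z^{-2}+\xi_3z^{-3})\bar\partial\chi$. Suppose that the roots of $\xi_1z^2-2\xi_2z+\xi_3$ satisfy $0<|z_1|<|z_2|<\infty$. Then $\nu$ is regular, $\Sigma=\{z_1,z_2\}$, and*
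$$B_r=\begin{cases}1,&r<|z_1|,\\(1-\tau)^{-2},&|z_1|<r<|z_2|,\\(1-\tau)^{-4},&|z_2|<r.\end{cases}$$

*(b) Let $k=5$, $\tau=T^{\sigma+3\phi}/y^3$ and $\eta=T^{\sigma+2\phi}/y$. Let $\Theta$ be the power series satisfying $\Theta=1+\tau\Theta^4$. Then*
$$A=y(2-\Theta^{-2})+\frac Qy\,\Theta^2(2\Theta-1),\qquad G=(1+\eta)^2\,\Theta^9.$$

Part (a) confirms Jing's suggestion: a generic deformation has exactly two walls, and his series is the superpotential between them. In part (b), $\Theta^9$ is the function on the central ray of the $3$-Kronecker scattering diagram [GPS, Re]. We do not use this fact.

To my knowledge, Theorem A is new for $k\ge5$, Theorem B is new for $k\ge4$, and Theorem C is new. Two questions remain open. For $k\ge6$ I do not know whether a generic *integrable* perturbation is regular, so Theorem B uses almost complex perturbations in that range. For $k\ge5$ I do not compute the individual series $B_r$, which depend on $\nu$.

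## 2. Standard input

Theorems B and C use two published results.

**(G) Gromov compactness.** Suppose almost complex structures on $X$ converge uniformly. Then pseudoholomorphic spheres, or discs with boundary on $L$, of bounded area have a subsequence converging to a stable curve. The same holds for discs with free boundary when the maps converge near the boundary. See [IS], and [MS] for smooth convergence.

Let $M$ be the monoid generated by $\sigma$ and the four basic classes, whose monomials are $x,\tilde x,y,Q/y$. Every $J_0$-holomorphic stable disc has class in $M$. Only finitely many classes in $M$ have area at most $N$. By (G), given $N$ and a path of perturbations, all stable discs of area at most $N$ have class in $M$ once $t$ is small. Paths of perturbations are always smooth and independent of $w$ outside a common compact set.

Let $\mathcal R$ be the ring of series $\sum_{C\in\mathbb N\sigma+\mathbb N\phi}T^Cf_C$. Here each $f_C$ is a finite real combination of monomials $x^ay^e$ and $\tilde x^by^e$, with $a,b\ge0$ and $e\in\mathbb Z$. It is complete for the ideal $\mathfrak m=(T^\sigma,Q)$.

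A series of fixed Maslov index supported in $M$ lies in $\mathcal R$. For such series, convergence in area is the same as $\mathfrak m$-adic convergence. A nonzero class of index zero in $M$ has monomial in $T^\sigma\mathcal R$. For $\lambda\in H^1(L;\mathbb R)$, put $\partial_\lambda T^\beta=\lambda(\partial\beta)T^\beta$.

**(W) Wall-crossing.** Consider a path of tame structures with $N$-positive endpoints. Modulo area greater than $N$, the two superpotentials are related by finitely many substitutions $\exp(T^\gamma\partial_\lambda)$. In each of them $\lambda(\partial\gamma)=0$, and $\gamma$ is a nonempty sum of classes of nonconstant index-zero stable discs occurring along the path.

This is the formula of Fukaya–Oh–Ohta–Ono as stated in [A1, Proposition 3.9], applied to a nearby generic path. See [F, Y] for its construction from pseudo-isotopies. In that language, cyclic symmetry and the divisor axiom make $b(\partial\gamma)\int_L\lambda\wedge b'$ symmetric in $b,b'\in H^1(L)$, which gives $\lambda(\partial\gamma)=0$.

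## 3. Proof of Theorem A

As Jing does for $k=4$, we project discs by a circle-invariant function.

**Step 1: coordinates.** Holomorphic fibre coordinates for $J_t^{\nu_{\rm eq}}$ are
$$w_0=w-t\chi z^{-p}\quad(z\ne\infty),\qquad w_\infty=z^k(w_0+tz^{-p})\quad(z\neq0).$$
The closures of $\{w_0=0\}$ and $\{w_\infty=0\}$ are disjoint sections of classes $\sigma+q\phi$ and $\sigma+p\phi$. So the surface is $\mathbb F_{q-p}$, which is Fano.

Put $f=z^pw_0$, so that $f+t=z^{-q}w_\infty$. Then
$$L=\{|z|=r,\ f\in\Gamma\},\qquad\Gamma=\{|f+t\chi(r)|=r^p\rho\}.$$
Assume $t<r^p\rho$, so that the circle $\Gamma$ encloses the segment $[-t,0]$.

The action $(z,w)\mapsto(e^{i\theta}z,e^{-ip\theta}w)$ is holomorphic and preserves $L$ and $f$. Its generator $V$ has four zeros. Away from them, $f$ is a holomorphic map to $\mathbb P^1$. In local coordinates it is a power of a submersion annihilated by $V$. The exponent is $p$ along $F_0$, $q$ along $F_\infty$, and $1$ elsewhere.

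**Step 2: index, regularity and signs.** Let $u:(D,\partial D)\to(X,L)$ be holomorphic and nonconstant. Then $du\wedge V$ is a holomorphic section of $\mathrm{Hom}(TD,u^*\Lambda^2TX)$. It satisfies a real boundary condition of Maslov index $\mu(u)-2$.

If this section vanishes identically, then $u$ maps into the closure of a $\mathbb C^*$-orbit. The torus cuts that closure into discs of indices $2(p+1)$ and $2(q+1)$, so $\mu(u)\ge4$.

Otherwise $\mu(u)-2$ is the number of zeros of the section, with interior zeros counted twice. Hence $\mu(u)\ge2$, and $L$ is admissible. Moreover, $\mu(u)=2$ exactly when $du\wedge V$ has no zeros.

For such a disc, $du$ and $V$ split the pair $(u^*TX,TL)$ holomorphically as $(TD,T\partial D)\oplus(\mathbb C,\mathbb R)$. So $u$ is regular and boundary evaluation is a local diffeomorphism.

Choose the sign of $V$ so that this splitting preserves the orientation of $L$. Since $V$ is translation-invariant on $L$, the resulting boundary framing is homotopic to the standard one. All index-two discs therefore have isomorphic oriented linearized problems. They all have the sign of the basic fibre disc, which is $+1$.

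**Step 3: discs and trees.** Let $\mu(u)=2$ and $g=f\circ u$. Call a point of $D$ *marked* if it maps to $F_0\cup F_\infty$. By Steps 1 and 2, $g$ has local degree $p$ at marked points over $0$, local degree $q$ at marked points over $-t$, and local degree $1$ elsewhere. Also $z\circ u$ has simple zeros and simple poles exactly at these two kinds of marked points.

Conversely, take $g:(D,\partial D)\to(\mathbb P^1,\Gamma)$ with such marked points. The function $z\circ u$ must be $r$ times a quotient of Blaschke products, and it is determined up to a phase. For each phase, the formulas $w_0=g/z^p$ and $w_\infty=z^q(g+t)$ define an index-two disc. Hence the discs through a point $(z_0,f_0)\in L$ correspond to the marked maps $g$ with a chosen boundary preimage of $f_0$.

The map $g$ is unbranched over the closed exterior of $\Gamma$. The preimage of this exterior is therefore a union of disjoint discs, each mapped bijectively. If one of them is all of $D$, we get the basic disc with monomial $y$.

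Otherwise these discs, say $d$ of them, lie in the interior of $D$. Their complement retracts onto $g^{-1}[-t,0]$. This is a connected plane graph with black vertices over $0$ and white vertices over $-t$, and its bounded faces are $d$ bigons.

Merge parallel edges, recording their number as a weight. The result is a bicoloured plane tree with positive integer edge weights. Marked black vertices have weighted degree $p$, marked white vertices have weighted degree $q$, and unmarked vertices have weighted degree $1$.

By the Riemann existence theorem and uniformization, each such tree comes from a unique $g$ up to reparametrization; compare [PZ]. Lifting a fixed path from $f_0$ to one side of the segment identifies the boundary preimages of $f_0$ with the edges of the tree. So $W^{\rm eq}-y$ counts these trees with one distinguished edge.

Suppose the tree has $e$ edges, total weight $n=e+d$, and $a$ black and $b$ white marked vertices. The boundary winding number of $z^pw$ equals $e$. It also equals $pa+qb+c-d$. Thus $c=(n-pa)-qb$, and $n-pa$ is the number of unmarked black vertices. With $\alpha=xy^p$ and $\tilde\alpha=\tilde xy^q$, the monomial of the disc is
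$$\alpha^a\tilde\alpha^bQ^cy^{-e}.$$

**Step 4: counting.** Weighted trees were enumerated by Kochetkov [K]. We give a direct argument. Treat $\alpha,\tilde\alpha,Q$ as constants and work with formal series in $1/y$. Put
$$P_-=QY^{-1}+\alpha Y^{-p},\qquad P_+=Y+\tilde\alpha Q^{-q}Y^q,\qquad P=P_-+P_+.$$
The terms of $P_-$ and $P_+$ record the contribution and degree of each type of black and white vertex. By the multinomial theorem, $[Y^0]P^n=\Pi_n$.

Cutting a distinguished edge of weight $j$ leaves a black branch and a white branch. Let $\mathsf b_j$ and $\mathsf w_j$ count such branches, with an extra factor $1/y$ per vertex. Put $\mathsf b=\sum_j\mathsf b_jY^{-j}$ and $\mathsf w=\sum_j\mathsf w_jY^j$. A branch is a vertex followed by an ordered list of branches of the other colour. Therefore
$$y\mathsf b=\Big[\frac{P_-}{1-\mathsf w}\Big]_{<0},\qquad y\mathsf w=\Big[\frac{P_+}{1-\mathsf b}\Big]_{>0},\qquad W^{\rm eq}=y+y\sum_j\mathsf b_j\mathsf w_j,\tag{3}$$
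where the brackets select powers of $Y$.

By the first equation, $y(1-\mathsf b)(1-\mathsf w)+P$ has no negative powers of $Y$. By the second it has no positive powers. Its constant term is $W^{\rm eq}$, so
$$W^{\rm eq}-P=y(1-\mathsf b)(1-\mathsf w).$$
Taking logarithms and then constant terms in $Y$ shows that $W=W^{\rm eq}$ satisfies
$$y=W\exp\Big(-\sum_{n\ge1}\frac{\Pi_n}{nW^n}\Big).$$
Lagrange inversion, in the form $[y^{-e}]W=-\frac1e[W^{-1}]y^e$, gives (1). ∎

Computing the residue of $W^n\,d\log y$ in the coordinate $W$ also gives $[y^0]W^n=\Pi_n$, again at fixed $\alpha,\tilde\alpha,Q$. Equivalently, for integers $a,b\ge0$ and $l$,
$$[x^a\tilde x^by^{pa+qb}Q^l]\;e^{W^{\rm eq}}=\frac1{a!\,b!\,(pa+l)!\,(qb+l)!}.\tag{4}$$

## 4. An invariant of the superpotential

Oscillatory integrals are invariant under wall-crossing, an idea used in [Gr, HLZ]. We need a formal version that also retains a logarithmic period.

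Let $W_*=x+\tilde x+y$ and $\epsilon^2=0$. Define a linear map $I$ on $\mathcal R$ by
$$I(x^a\tilde x^by^eQ^l)=\sum_{m\ge0}\frac{R^mQ^l}{(m+\epsilon-a)!\,(m+\epsilon-b)!\,(k(m+\epsilon)-e)!}.$$
The terms with $m<\min(a,b)$ vanish because $\epsilon^2=0$. It follows that $I$ is $\mathfrak m$-adically continuous and linear over $T^\sigma$ and $Q$.

For $W\in W_*+\mathfrak m$, put $\mathcal J(W)=I(e^{W-W_*})$. At $\epsilon=0$ this is the sum of the terms of $e^W$ of the form $R^mQ^l$.

**Lemma 1.** *If $h\in\mathfrak m$ and $\partial_\lambda h=0$, then $\mathcal J(e^{h\partial_\lambda}W)=\mathcal J(W)$.*

*Proof.* The derivation $\partial_\lambda$ acts on $x,\tilde x,y$ with weights satisfying $\lambda_1+\lambda_2+k\lambda_3=0$. Multiplying a monomial by $x$, $\tilde x$ or $y$ multiplies the $m$-th term of $I$ by $m+\epsilon-a$, $m+\epsilon-b$ or $k(m+\epsilon)-e$, respectively. Hence
$$I(\partial_\lambda f+f\,\partial_\lambda W_*)=0\qquad\text{for all }f\in\mathcal R.$$
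Put $W_s=e^{sh\partial_\lambda}W$. The $s$-derivative of $e^{W_s-W_*}$ has this form, with $f=he^{W_s-W_*}$. ∎

**Proposition 2.** *For every perturbation and every admissible torus, $W\equiv W_*+Q/y$ modulo $T^\sigma\mathcal R$, and $\mathcal J(W)$ equals the right side of (2).*

*Proof.* Join the perturbation linearly to $\nu_{\rm eq}$ and apply (W) for arbitrarily large $N$. The substitutions are the identity modulo $T^\sigma$. By Lemma 1 and continuity, it suffices to treat $W^{\rm eq}$.

The congruence holds because each basic class has count one. Besides the disc $y$, these classes correspond to the single edge and the two stars.

Fix $m$ and $l$. Let $c_{a'b'e}$ be the coefficient of $x^{a'}\tilde x^{b'}y^eQ^l$ in $e^{W^{\rm eq}-W_*}$. Consider the entire functions
$$\Phi(a,b)=\sum_{\min(a',b')\le m}\ \sum_e\frac{c_{a'b'e}}{(a-a')!\,(b-b')!\,(pa+qb-e)!},$$
$$\Psi(a,b)=\frac1{a!\,b!\,(pa+l)!\,(qb+l)!}.$$
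The sum is finite by the definition of $\mathcal R$. We must show that $\Phi$ and $\Psi$ agree at $(m+\epsilon,m+\epsilon)$.

By (4), $\Phi(a,m)=\Psi(a,m)$ for all integers $a\ge0$. After multiplication by $a!\,(pa+l)!$, both sides are rational functions of $a$. So they agree for all complex $a$. In the same way, $\Phi(m,b)=\Psi(m,b)$ for all $b$. Thus $\Phi$ and $\Psi$ have the same value and the same first derivatives at $(m,m)$. ∎

## 5. Regular perturbations

**Proposition 3.** *Fix a closed tubular neighbourhood $K$ of $S_-$ in $X\setminus S_+$. Among the perturbations that agree with a given one outside $K$, the regular ones contain a residual set. For $k\le5$, an integrable perturbation with generic class $[\nu]$ is regular.*

*Proof.* It suffices to consider simple spheres. Indeed, the required inequalities pass to covers, and a special cover forces the underlying sphere to be special at the same location.

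A fibre has $c_1=2$ and meets $S_+$ once. Now let $z\circ v$ have degree $m\ge1$, so that
$$c_1(v)=v\cdot S_++v\cdot S_-+2m.$$
If $v$ misses $S_-$, then $c_1(v)>v\cdot S_+\ge0$ and there is nothing to prove.

It remains to consider simple spheres that meet $S_-$ and have multiplicity at least $n\ge0$ with $S_+$ at $\infty\in\mathbb P^1$. We use the usual setup for tangency conditions [CM, §6]. The rational map $z\circ v$ varies in a complex manifold of dimension $2m+1$. With this map fixed, the linearized equation is a real Cauchy–Riemann operator on the line bundle $v^*(\ker dz)(-n\infty)$, which has degree $c_1(v)-2m-n$.

There is an open set of injective points that maps into the interior of $K$ and on which $z\circ v$ is unramified. An element of the cokernel annihilating all variations of $\nu$ vanishes on this set. By unique continuation it vanishes everywhere. So the universal moduli space is cut out transversally.

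By the Sard–Smale argument [MS, Chapter 3], for residual $\nu$ these parametrized spheres form a manifold of real dimension $2(c_1(v)-n+2)$. The reparametrization group acts freely. It has real dimension $4$ if $n\ge1$ and $6$ if $n=0$. Hence $n\le c_1(v)$ and $c_1(v)\ge1$, and there are only countably many simple special spheres.

Now let $\nu$ be integrable and generic. The surface is $\mathbb F_{q-p}$, since this is an open condition satisfied by $\nu_{\rm eq}$. A sphere with multiplicity $n$ at some point satisfies
$$c_1(v)-n=(v\cdot S_+-n)+v\cdot(\sigma+2\phi),$$
and the first term on the right is nonnegative.

* For $k=3$, $\sigma+2\phi$ is the line class of $\mathbb F_1$. The special spheres cover the exceptional curve, and $\Sigma$ is one point.
* For $k=4$, $\sigma+2\phi$ is the second ruling of $\mathbb F_0$. The special spheres cover the two members of this ruling that are tangent to $S_+$.
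* For $k=5$, $\sigma+2\phi$ is the exceptional curve $E$, and $S_+$ is the strict transform of a singular plane cubic. Being nodal is an open condition. It does occur, because the complement of any section of self-intersection $5$ is an $\mathcal O(-5)$-torsor. In the nodal case $E$ is transverse to $S_+$, so its covers satisfy the inequality. Any other special sphere misses $E$ and meets the cubic in a single smooth point. That point is torsion in the group $\mathbb C^*$ of smooth points, with origin at a flex.

In each case $\nu$ is regular. ∎

The next proposition is the main geometric step. Its proof takes two Gromov limits, one before and one after rescaling the fibres.

**Proposition 4.** *Let $\nu_j\to\nu$ within a path of perturbations, with $\nu$ regular, and let $t_j\to0$. Suppose that $\beta\ne0$ is represented by $J^{\nu_j}_{t_j}$-holomorphic discs $u_j$ on $L_{r,\rho}$. Then $\mu(\beta)\ge0$.*

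*If $\mu(\beta)=0$, then $T^\beta$ is a nonempty product of special monomials located on $|z|=r$.*

*If $\mu(\beta)=2$, then $T^\beta$ is one of the following:*

* *$x$ times a product of special monomials located in $|z|\le r$;*
* *$\tilde x$ times a product of special monomials located in $|z|\ge r$;*
* *$T^Cy^{1-c_1(C)}$, where $C$ is a possibly empty sum of classes of $J^\nu$-holomorphic spheres.*

*Proof.* By (G) we may assume that $u_j$ converges to a $J_0$-holomorphic stable disc. The limit consists of disc components, possibly constant, and trees of spheres attached at interior points. Let $a'$ and $b'$ be the numbers of zeros and poles of $z$ on the disc components.

Consider the interior points $\zeta$ of a disc component $u$ at which a tree is attached or $u$ meets $S_+\cup S_-$. Let $C'$ be the class of the tree, and let $n_\pm\ge0$ be the multiplicities of $u$ with $S_\pm$ at $\zeta$. Put
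$$C_\zeta=C'+n_-\phi,\qquad\iota_\zeta=c_1(C_\zeta)+n_+-n_-.$$
Then
$$T^\beta=x^{a'}\tilde x^{b'}\prod_\zeta T^{C_\zeta}y^{\iota_\zeta-c_1(C_\zeta)},\qquad\frac{\mu(\beta)}2=a'+b'+\sum_\zeta\iota_\zeta.\tag{5}$$

*Claim.* The class $C_\zeta$ is that of a tree of $J^\nu$-holomorphic spheres, and $\iota_\zeta\ge0$. If $\iota_\zeta=0$, every nonconstant sphere of this tree is special and located at $z(u(\zeta))$.

To prove the claim, choose a small closed disc $\Delta$ about $\zeta$ such that $u(\Delta\setminus\zeta)$ misses $S_\pm$. After reparametrization, $u_j\to u$ locally uniformly on $\Delta\setminus\zeta$.

The maps $v_j=m_{t_j}^{-1}\circ u_j|_\Delta$ are $J^{\nu_j}$-holomorphic. On $\Delta\setminus\zeta$ they converge to the map $v_0:\Delta\to S_+$ with $z\circ v_0=z\circ u$. The difference between $v_j$ and $m_{t_j}^{-1}\circ u$ has class $C'$. The difference between $m_{t_j}^{-1}\circ u$ and $v_0$ has class $n_-\phi$. So the difference between $v_j$ and $v_0$ has class $C_\zeta$.

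In particular, the $v_j$ have bounded area for $m_{t_0}^*\omega$, which tames all the $J^{\nu_j}$ when $t_0$ is small and fixed. A subsequence therefore converges to $v_0$ with a tree of $J^\nu$-holomorphic spheres of class $C_\zeta$ attached at $\zeta$.

The intersection number of $v_j$ with $S_+$ equals that of $u_j|_\Delta$, namely $d=n_++C'\cdot S_+$. Hence
$$\iota_\zeta=d+c_1(C_\zeta)-C_\zeta\cdot S_+.\tag{6}$$

In the domain of this second limit, let $Z_0$ be the connected component of the preimage of $S_+$ that contains $\Delta$. Since the domain is a tree, each nonconstant sphere $v\not\subset S_+$ has at most one point in $Z_0$. Let $n(v)$ be its multiplicity with $S_+$ at that point, or $0$ if there is no such point.

Every other component $Z$ of the preimage has a small neighbourhood whose boundary misses $S_+$. Consider the corresponding part of $v_j$. Its intersection number with $S_+$ is the sum of the multiplicities of the branches at $Z$ that are not contained in $S_+$, plus $k$ times the total degree of the spheres in $Z$. These parts are disjoint, and all other intersections of $v_j$ with $S_+$ are positive. Thus
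$$d\ge\sum_{v\not\subset S_+}\big(v\cdot S_+-n(v)\big).$$
Substituting in (6) gives
$$\iota_\zeta\ \ge\sum_{v\not\subset S_+}\big(c_1(v)-n(v)\big)+2\sum_{v\subset S_+}\deg v,$$
where the sums run over nonconstant spheres. Every term is nonnegative because $\nu$ is regular.

If $\iota_\zeta=0$, all spheres in $S_+$ are constant. Every nonconstant sphere then has $n(v)=c_1(v)\ge1$, at a point of $Z_0$ that maps to $v_0(\zeta)$. This proves the claim.

The proposition now follows from (5) and the maximum principle. Indeed, $|z|\le r$ on all disc components if $b'=0$, and $|z|\ge r$ on them if $a'=0$. ∎

### Proof of Theorem B

Let $\nu$ be regular, and suppose that the circle $|z|=r$ misses $\Sigma$. By (G) and Proposition 4, $L_{r,\rho}$ is admissible. By Propositions 2 and 4,
$$W_r=A+xB_r+\tilde xB'_r.$$
Here $A$ has the stated shape. The series $B_r$ and $B_r'$ have constant term $1$, and they involve only the special monomials located inside and outside the circle, respectively. So $G:=B_rB_r'$ also has the stated shape.

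Apply Lemma 1 with $\partial_\lambda=x\partial_x-\tilde x\partial_{\tilde x}$ and $h=-\log B_r$. This gives $\mathcal J(W_r)=\mathcal J(A+x+\tilde xG)$. Expanding $e^{\tilde x(G-1)}$ and using the definition of $I$, we obtain
$$\mathcal J(W_r)=\sum_{m\ge0}\frac{R^m}{(m+\epsilon)!^2}\Big\langle e^{A-y}y^{-k(m+\epsilon)}\sum_{b\ge0}\binom{m+\epsilon}{b}(G-1)^b\Big\rangle.$$
This is the left side of (2). Proposition 2 therefore proves (2), and Proposition 3 shows that a solution exists for every $k$.

For uniqueness, let $n=c_1(C)\ge1$. The coefficient of $T^C$ on the left of (2) is
$$\frac1{\epsilon!^2}\Big(\frac{a_C}{(n-1+k\epsilon)!}+\frac{\epsilon\,g_C}{n!}\Big)$$
plus terms involving only unknowns of smaller area. Its constant part determines $a_C$, and its $\epsilon$-part then determines $g_C$. So $A$ and $G$ depend only on $k$.

Finally, the action of $(\mathbb R_{>0})^2$ on $X$ commutes with $m_t$. Moving the torus from radius $r$ to radius $r'$ is thus equivalent to fixing it and moving $\nu$ through regular perturbations.

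Fix an area bound and take $t$ small. By Proposition 4 and compactness of the path, every index-zero class that occurs is a product of special monomials located in $r\le|z|\le r'$. Such a product has the form $T^Cy^{-n}$ with $n>0$. The substitutions in (W) therefore fix $y$ and multiply $x$ by a series in these monomials.

Comparing the coefficients of $x$ proves (iii) and the remaining cases of (ii). The same argument at fixed $r$ shows that $W_r$ is independent of $\rho$. ∎

## 6. Proof of Theorem C

### The case $k=4$

By Serre duality, a section of class $\sigma+2\phi$ with a double pole at $z_*$ exists exactly when
$$\operatorname{Res}_{z=0}\,(\xi_1z^{-1}+\xi_2z^{-2}+\xi_3z^{-3})(z-z_*)^2\,dz=\xi_1z_*^2-2\xi_2z_*+\xi_3$$
vanishes. The classes $[\nu]$ with distinct roots in $\mathbb P^1$ form one $GL_2$-orbit, and this orbit contains $[\nu_{\rm eq}]$. They all give $\mathbb F_0$. By the proof of Proposition 3 they are regular, with $\Sigma=\{z_1,z_2\}$.

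Let $|z_1|<r<|z_2|$. Move $z_1$ to $0$ and $z_2$ to $\infty$ without crossing $|z|=r$, and then rescale. This joins $\nu$ to $\nu_{\rm eq}$ through regular perturbations. By Proposition 4 the path is $N$-positive for small $t$. Hence $W_r=W^{\rm eq}$.

Solving (3) gives
$$\mathsf b_1=\frac{Q/y+x}{1-\tau},\qquad y\mathsf w_1=\frac{1+\tilde xy/Q}{1-\tau},\qquad\mathsf b_2\mathsf w_2=\tau.$$
Therefore
$$W^{\rm eq}=y(1+\tau)+\frac{(Q/y)(1+\tau)+x+\tilde x}{(1-\tau)^2}.$$
This gives $A$, $G$ and the middle value of $B_r$. The two outer values follow from Theorem B(ii). ∎

### The case $k=5$

**The shape of $G$.** Take the integrable perturbation given by a nodal cubic. Choose the base coordinate so that $E\cap S_+$ lies over $\{0,\infty\}$ and the torsion points lie over $|z|=1$. The special monomials are powers of $\eta$, located at $0$ and $\infty$, and powers of $\tau$, located on $|z|=1$. By Theorem B(ii),
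$$G=g(\eta)\,h(\tau),\qquad g(0)=h(0)=1.$$

By Proposition 4, all classes occurring in $A$ and $G$ lie in $\mathbb NE+\mathbb N\phi$. We may therefore restrict the recursion (2) to multiples of $E$. For $m\ge1$, the coefficient of $T^{mE}=R^mQ^{-3m}$ on the right is
$$\frac{2\epsilon\,(-1)^{m-1}}{m\cdot m!}.$$
It follows that $a_{mE}=0$ and $[\eta^m]\log g=2(-1)^{m-1}/m$. So $g=(1+\eta)^2$.

**Uniqueness at $\epsilon=0$.** For each $m$, only finitely many index-two classes in $M$ can contribute to the coefficient of $R^m$ in $A$. Thus
$$A=y+Q/y+\sum_{m\ge1}R^mf_m,$$
where each $f_m$ is a Laurent polynomial with no positive powers of $y$. We claim that the $\epsilon=0$ part of (2) has at most one solution with $A$ of this form and $G=(1+\eta)^2h(\tau)$.

That part prescribes the constant terms in $x,y$ of all powers of $A+x+RG/(xy^5)$. By homogeneity we may set $Q=1$. Suppose that two such potentials first differ at order $R^m$. Their difference at that order is $f(y)+c\,y^{-j}/x$, where $f$ is a polynomial in $1/y$, $c$ is a constant and $j$ is an integer. Equality of constant terms gives, for all $n\ge1$,
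$$[y^0]\big((y+1/y)^{n-1}f\big)+(n-1)\,c\,[y^j](y+1/y)^{n-2}=0.$$
Let $n\to\infty$ with $n\equiv j\pmod2$. The first term is $O(2^n/\sqrt n)$. The second has order $2^n\sqrt n$ unless $c=0$. So $c=0$. The remaining equations give $f(y)+f(1/y)=0$, and hence $f=0$. This proves the claim.

**Verification.** Now let $A$ and $G$ be the series displayed in Theorem C(b). It remains to check the constant terms of the powers of
$$W=A+(1+\eta)(x+\Theta^9\tilde x).$$
Put $\tilde y=Q/y$, $s=x/\tilde y$ and $\tilde s=\tilde x/\tilde y$, so that $s\tilde s=\tau$. Put $a=s\Theta^{-3}$ and $b=\tilde s\Theta^6$, so that $\Theta=(1-ab)^{-1}$. Define
$$U=a\Theta^3(1+b)^3,\qquad\tilde U=b\Theta^3(1+a)^3,\qquad Z=\tilde y\,\Theta^3(1+a)(1+b).$$
Substitution gives $W=Z+y\big(2-(1-ab)^2+ab(a+b)\big)$. The polynomial identity
$$(1+a)(1+b)\big(2-(1-ab)^2+ab(a+b)\big)=(1-ab)^3+a(1+b)^3+b(1+a)^3$$
turns this into
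$$W=Z+\frac QZ\,(1+U+\tilde U).$$
Moreover $U\tilde U/Z^3=s\tilde s/\tilde y^3=T^\sigma$, and differentiation gives
$$d\log U\wedge d\log\tilde U=\frac{1-4ab}{1-ab}\,d\log a\wedge d\log b=d\log s\wedge d\log\tilde s.$$

So the formal substitution $(s,\tilde s,\tilde y)\mapsto(U,\tilde U,Z)$, at fixed $Q$, preserves $T^\sigma$ and the logarithmic volume form. By change of variables in residues, the coefficient of $R^mQ^l$ in $e^W$ can be computed in the new variables. There it equals
$$\frac1{m!^2\,(2m+l)!\,(3m+l)!},$$
which is the value required by (2) at $\epsilon=0$. ∎
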